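\documentclass[10pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}

\title{The disk is the largest reduced spherical body\\ exactly when $\Delta\ge\arccos(1/3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the disk has the greatest area among reduced convex bodies of thickness $\Delta$ on the unit sphere if and only if $\Delta\ge\arccos(1/3)$. This determines exactly how far Kominers's counterexample to Lassak's area conjecture survives in positive curvature. Below the threshold we give an explicit upper bound on the excess over the disk, asymptotically sharp at the threshold. For all sufficiently small $\Delta$ we find the maximal area in closed form, and show that the unique maximizer is bounded by four equal segments and one circular arc.
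\end{abstract}

\section{Introduction}
A \emph{convex body} on the unit sphere $S^2$ is a closed, geodesically convex set with non-empty interior that lies in an open hemisphere. Write $H(p)=\{w\in S^2:w\cdot p\ge0\}$. For $p\ne\pm q$ the set $H(p)\cap H(q)$ is a \emph{lune}; its thickness is the distance $\pi-\operatorname{dist}(p,q)$ between the midpoints of its two bounding semicircles. The \emph{thickness} $\Delta(K)$ of a convex body $K$ is the least thickness of a lune containing it, and $K$ is \emph{reduced} if no other convex body inside it has the same thickness \cite{Lassak2015}. We put
\[
 M(\Delta)=\sup\{\area(R):R\subset S^2\text{ reduced},\ \Delta(R)=\Delta\},
\]
and throughout we abbreviate
\[
 c=\cos\frac\Delta2,\qquad s=\sin\frac\Delta2,\qquad \tau=\frac sc,\qquad C=\cos\Delta,\qquad
 \lambda=3c^2-2=\frac{3\cos\Delta-1}2 .
\]
The disk of thickness $\Delta$ is reduced and has area $D=2\pi(1-c)$.

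In the Euclidean plane, Lassak \cite{Lassak2005} proved that reduced polygons are smaller than the disk of the same thickness, and conjectured that no reduced body is larger. Kominers \cite{Kominers2026} refuted this with a body of area $0.786215\ldots\cdot\Delta^2$, and asked whether the failure persists in curved geometry. In the hyperbolic plane the quarter-disk already beats the disk, as Sagmeister \cite{Sagmeister} observed. On the sphere, Liu, Chang, and Su \cite{LCS} proved the disk bound for reduced polygons. The bound also holds for $\Delta\ge\pi/2$, where reduced bodies have constant width \cite{LMreduced}.

We answer the spherical question for every thickness. Let $\Delta_0=\arccos\frac13\approx70.53^\circ$. For $\Delta\ge\Delta_0$ the disk is the unique maximizer. For every $\Delta<\Delta_0$ there are counterexamples, and
\begin{equation}\label{eq:main}
 0<M(\Delta)-D\le\frac{\pi^3s^2\lambda^3}{6c\,(3\lambda+2)^2};
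\end{equation}
the ratio of $M(\Delta)-D$ to this upper bound tends to $1$ as $\Delta\uparrow\Delta_0$ (Theorem~\ref{thm:threshold}). Combined with \cite{Kominers2026,Sagmeister}, this says that in the plane of constant curvature $\kappa$ the disk is a largest reduced body of thickness $\Delta$ precisely when $\kappa\Delta^2\ge\Delta_0^2$.

We also solve the extremal problem for thin bodies (Theorem~\ref{thm:thin}): for all sufficiently small $\Delta$,
\begin{equation}\label{eq:exact}
 M(\Delta)=2\pi-4(2+c^2)\arcsin\frac{\sqrt{1+8c^2}-1}{4c},
\end{equation}
and the maximizer is unique up to congruence. In particular $M(\Delta)/\Delta^2\to(\pi+\sqrt3)/6=0.8122\ldots$ as $\Delta\to0$, which should be compared with the constant $0.7862\ldots$ above.

Our starting point is the description of reduced bodies due to Lassak \cite{Lassak1990} in the plane and to Lassak and Musielak \cite{LMreduced} on the sphere: the boundary consists of opposite pieces of constant width and of pairs of equal segments, or ``butterflies.'' Following \cite{Kominers2026}, we speak of the latter as \emph{gaps}. Kominers's body has one such pair of segments; our examples have several in a row. The upper bounds come from attaching to a reduced body a curve that joins two antipodal points.

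\section{The construction}\label{sec:construction}
Unless stated otherwise, $0<\Delta<\pi/2$. A \emph{chord} is an ordered pair $(a,b)$ of points at distance $\Delta$. It determines an orthonormal frame $(m,e,f)$ and unit vectors $p,q$ by
\[
 a=cm-se,\qquad b=cm+se,\qquad f=m\times e,\qquad p=sm+ce,\qquad q=sm-ce .
\]
The \emph{lune of the chord} is $H(p)\cap H(q)$; it has thickness $\Delta$, and its semicircles have midpoints $a$ and $b$. If a body of thickness $\Delta$ contains $a,b$ and lies in this lune, then $(a,b)$ is a \emph{thickness chord} of the body. We use two results of Lassak \cite[Claim~2 and Theorem~4]{Lassak2015}.
\begin{itemize}
\item[(L1)] A convex body of thickness $\Delta$ that lies in the lune of a chord contains both ends of the chord.
\item[(L2)] Every extreme point of a reduced body is an end of a thickness chord.
\end{itemize}

We write rotations as quaternions up to a real factor, so that $1+\tan(\varphi/2)\,w$ is the rotation through $\varphi$ about the unit vector $w$. Let $0<\beta\le\pi/4$ and $t=\tan\beta$. A \emph{gap of type $+$} with parameter $\beta$ moves a chord $(a,b)$ to a chord $(\tilde a,\tilde b)$ by the rotation
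\begin{equation}\label{eq:gap}
 (1+\tau t\,p)(1+t\,a)=(1+t\,b)(1+\tau t\,q)=1+\frac tc\,m-\tau t^2f .
\end{equation}
For a gap of \emph{type $-$} the order of the factors, and hence the sign of the last term, is reversed. Thus a gap of type $\sigma=\pm$ is the rotation through $2\alpha$ about $\xi=\cos d\;m-\sigma\sin d\;f$, where
\[
 \tan d=st,\qquad \tan\alpha=\frac tc\sqrt{1+s^2t^2}.
\]
Define $h<2\beta$ by $\tan(h/2)=\tau t$. For type $+$, the factorizations in \eqref{eq:gap} give
\begin{equation}\label{eq:sides}
\begin{aligned}
 \tilde a&=\cos h\;a-\sin h\;f,&\qquad \tilde q&=\cos2\beta\;q-\sin2\beta\;f,\\
 b&=\cos h\;\tilde b-\sin h\;\tilde f,& p&=\cos2\beta\;\tilde p-\sin2\beta\;\tilde f .
\end{aligned}
\end{equation}
In particular $[a,\tilde a]\subset\partial H(p)$ and $[b,\tilde b]\subset\partial H(\tilde q)$.

For an integer $N\ge1$, let $\beta\in(0,\pi/4]$ be the solution of
\begin{equation}\label{eq:closing}
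 N\alpha+\arcsin(c\sin\beta)=\frac\pi2 .
\end{equation}
It exists and is unique because the left side increases from $0$, and $\alpha+\arcsin(c\sin\beta)=\pi/2$ at $\beta=\pi/4$. Starting from a chord $(a_0,b_0)$ with frame $(m,e,f)$, apply $N$ gaps of type $+$ to obtain chords $(a_j,b_j)$, $0\le j\le N$. All these gaps have the same axis $\xi$, and by \eqref{eq:closing} their product is
\[
 \cos N\alpha+\sin N\alpha\;\xi=c\sin\beta+\cos\beta\;m-s\sin\beta\;f=m\,(\cos\beta-\sin\beta\;b_0).
\]
The quaternion $m$ is the half-turn exchanging $a_0$ and $b_0$. Hence $b_N=a_0$, and the rotation through $2\beta$ about this point carries $(a_N,b_N)$ to $(b_0,a_0)$.

We let $R_N$ be the region bounded by the polygonal line $b_0b_1\cdots b_Na_1\cdots a_N$ and the circular arc from $a_N$ to $b_0$ traced in this last rotation. It has $2N$ equal sides and one arc of radius $\Delta$; the body $R_1$ is the quarter-disk.

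\section{Convexity, thickness, and reducedness}
\begin{lemma}\label{lem:reduced}
The region $R_N$ is a reduced convex body of thickness $\Delta$.
\end{lemma}

\begin{proof}
The $2N+1$ vertices lie on a circle about $\xi$ with angular spacing $2\alpha$, and $4N\alpha<2\pi$. So they span a convex polygon, contained in the disk of radius $\Delta$ about $a_0$. The arc lies beyond the side $[a_N,b_0]$ of this polygon, and by \eqref{eq:sides} the boundary of $R_N$ turns inward through $2\beta$ at both ends of the arc. Hence $R_N$ is convex.

Call the chords $(a_j,b_j)$ and the radii of the arc \emph{special}. Their lunes contain $R_N$, so $\Delta(R_N)\le\Delta$. If a lune $H(n)\cap H(n')$ has thickness less than $\Delta$, then all its points satisfy $w\cdot n<\sin\Delta$. It therefore suffices to find, for each supporting hemisphere $H(n)$, a point $w\in R_N$ with $w\cdot n\ge\sin\Delta$. If $n$ is the vector $p$ or $q$ of a special chord, take $w=b$ or $w=a$. Otherwise $n$ lies on $[q,\tilde q]$ or $[p,\tilde p]$ for one of the gaps. The two cases are symmetric by \eqref{eq:sides}, so let $n=\cos\varphi\;q-\sin\varphi\;f$ with $0\le\varphi\le2\beta$. For $\varphi\le h$, the point $w=\cos\varphi\;a-\sin\varphi\;f\in[a,\tilde a]$ gives
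\[
 w\cdot n=\cos^2\varphi\sin\Delta+\sin^2\varphi\ge\sin\Delta .
\]
For $h\le\varphi\le2\beta$, take $w=\tilde a$: the inequality holds at both ends of this range, and the cap $\{n:\tilde a\cdot n\ge\sin\Delta\}$ is convex. Thus $\Delta(R_N)=\Delta$.

By (L1), a convex body $K\subseteq R_N$ of thickness $\Delta$ contains the ends of all special chords. These include all extreme points of $R_N$, so $K=R_N$.
\end{proof}

\section{Area}\label{sec:area}
The boundary of $R_N$ has $2N+1$ exterior angles equal to $2\beta$, and its arc has total geodesic curvature $2\beta C$. The Gauss--Bonnet formula gives $\area(R_N)=2\pi-4\beta(N+c^2)$, or, by \eqref{eq:closing},
\begin{equation}\label{eq:areaN}
 \area(R_N)-D=4N(c\alpha-\beta)-4c\bigl(c\beta-\arcsin(c\sin\beta)\bigr).
\end{equation}

For a gap of type $+$ we have $\tilde b=\cos h\;b+\sin h\,(\cos2\beta\;f+\sin2\beta\;q)$, whence
\begin{equation}\label{eq:zeta}
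 \zeta(\alpha):=\frac{\tilde b\cdot e}s=\frac{2c^2k^2+k-1}{1+Ck},\qquad k=\cos2\beta .
\end{equation}
This is strictly decreasing in $\alpha$. In $R_2$ the vertex $b_2$ is equidistant from $a_1$ and $b_1$, so $\zeta(\alpha)=0$, that is, $\sin\beta=c\cos2\beta$. Hence $\area(R_2)$ is the right side of \eqref{eq:exact}.

To treat large $N$, put $u=\tau^2t^2$. Since $\sec^2\alpha=(1+t^2)(1+u)$, we have
\begin{equation}\label{eq:dalpha}
 c\,\frac{d\alpha}{d\beta}=\frac{1+2c^2u}{(1+u)\sqrt{1+c^2u}}=1+\frac\lambda2u+O(u^2).
\end{equation}
Thus $c\alpha-\beta=\lambda\tau^2\beta^3/6+O(\beta^5)$, while $c\beta-\arcsin(c\sin\beta)=cs^2\beta^3/6+O(\beta^5)$. By \eqref{eq:closing}, $\beta=\frac{\pi c}{2N}(1+O(1/N))$. Therefore, uniformly for $\Delta\le\Delta_0$,
\begin{equation}\label{eq:asymptotic}
 \area(R_N)-D=\frac{\pi^3cs^2}{12}\Bigl(\frac\lambda{N^2}-\frac{c^4}{N^3}\Bigr)\bigl(1+O(1/N)\bigr)+O(N^{-4}).
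\end{equation}

\section{The structure of a reduced body}\label{sec:structure}
We need a quantitative form of the structure theorem of Lassak and Musielak \cite[Theorem~1]{LMreduced}. The segments and right angles in step (ii) below are theirs; we include the argument for completeness.

\begin{lemma}\label{lem:structure}
Let $R$ be reduced, of thickness $\Delta<\pi/2$. There are $L>0$, a closed $L$-periodic set $Z\subseteq\mathbb R$, and a Lipschitz family of chords $(a(x),b(x))$ with $(a,b)(x+L)=(b,a)(x)$, having the following properties. The chords with $x\in Z$ are the thickness chords of $R$. On each complementary interval, the chord performs a gap, rotating about its axis at unit speed. Almost everywhere on $Z$,
\begin{equation}\label{eq:frame}
 e'=f,\qquad m'=\tau rf,\qquad f'=-e-\tau rm,\qquad\text{with }|r(x)|\le1 .
\end{equation}
Finally, with measures and sums taken over one period,
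\begin{equation}\label{eq:area}
 \area(R)-D=2c(\pi-\Theta),\qquad \Theta=|Z|+\sum_i\frac{2\beta_i}c,\qquad L=|Z|+\sum_i2\alpha_i .
\end{equation}
\end{lemma}

\begin{proof}
\emph{(i)} Any two thickness chords meet. Otherwise they would be opposite sides of a convex quadrilateral in $R$ with all four angles at most $\pi/2$, which is impossible on the sphere. Give the ends of each thickness chord arclength coordinates $l_a<l_b<l_a+\per(R)$ on the universal cover of the positively oriented boundary. Since the chords meet, $l_a$ and $l_b$ are non-decreasing $1$-Lipschitz functions of $l_a+l_b$. This sum ranges over a closed periodic set $Z$.

\emph{(ii)} Let $(a,b)$ and $(\tilde a,\tilde b)$ be the chords at the ends of a complementary interval. By (L2), the boundary pieces from $a$ to $\tilde a$ and from $b$ to $\tilde b$ are segments. Neither is degenerate: if, say, $a=\tilde a$, then $R$ has perpendicular supporting great circles at both ends of the altitude from $a$ to $[b,\tilde b]$, and this altitude is shorter than $\Delta$.

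One of the two segments is perpendicular to $[a,b]$. Otherwise, for small $\varepsilon>0$, the hemispheres centered at $\cos\varepsilon\;p+\sin\varepsilon\;f$ and $\cos\varepsilon\;q-\sin\varepsilon\;f$ would contain $R$. These centers have inner product $-C\cos^2\varepsilon-\sin^2\varepsilon<-C$, so they give a lune thinner than $\Delta$. Likewise, one of the segments is perpendicular to $[\tilde a,\tilde b]$. It is not the same one, since the chords meet.

Suppose that $[a,\tilde a]\perp[a,b]$; the other case leads in the same way to type $-$. The rotation taking the first chord to the second is then
\[
 (1+A\,p)(1+t\,a)=(1+t'b)(1+A'q)\qquad\text{for some }A,A'>0,\quad t,t'\ge0 .
\]
Comparing coefficients gives
\[
 As+tc=A's+t'c,\qquad At=A't',\qquad (A+A')c=(t+t')s .
\]
By the first two equations, $\{As,tc\}=\{A's,t'c\}$. The alternative $As=t'c$, $tc=A's$ contradicts the third, as $c>s$. So $t=t'$ and $A=A'=\tau t$, which is \eqref{eq:gap}. Moreover $0\le\tilde b\cdot p=\sin\Delta\cos2\beta$, so $\beta\le\pi/4$.

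\emph{(iii)} Fill each complementary interval by the uniform rotation about the axis of its gap. The resulting family is Lipschitz, since $\alpha$ and $h$ are comparable. At almost every point of $Z$ we have $a'\cdot p=0$, because $H(p)$ supports $R$ at $a$, and also $a'\cdot a=0$. The same applies to $b$ and $q$. Thus $a'=-l_a'f$ and $b'=l_b'f$, with $l_a',l_b'\ge0$ and $l_a'+l_b'=1$. Reparametrizing by the arclength of $e=(b-a)/2s$ gives \eqref{eq:frame}. In a gap $e\perp\xi$, so the rotation now has unit speed.

\emph{(iv)} We use the classical identity $\area(R)=2\pi-\per(R^\circ)$, where $R^\circ=\{n:R\subseteq H(n)\}$; it is applied to the area-minimization problem in \cite{FS}. Over two periods, $p$ runs once monotonically around $\partial R^\circ$, provided that in each gap we let it follow the segment $[p,\tilde p]$, of length $2\beta$. On $Z$ we have $|p'|=c+s\tau r$ and $|q'|=c-s\tau r$, and $p(x+L)=q(x)$. Hence $\per(R^\circ)=2c|Z|+4\sum\beta_i$, which gives \eqref{eq:area}.
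\end{proof}

Let $\chi$ be the Lipschitz function with $\chi'=\tau r$ on $Z$, $\chi'=0$ on the gaps, and $\chi(x+L)=-\chi(x)$. It exists because $r(x+L)=-r(x)$. The unit vector
\[
 J=\cos\chi\;f+\sin\chi\;m
\]
satisfies $J(x+L)=-J(x)$, so its path over one period has length at least $\pi$. On $Z$ we have $J'=-\cos\chi\;e$. In a gap of type $\sigma$, the vector $J$ rotates about $\xi$, and $J\cdot\xi=\sin(\chi-\sigma d)$. Therefore
\begin{equation}\label{eq:J}
 \pi\le\int_Z|\cos\chi|\,dx+\sum_i2\alpha_i\,|\cos(\chi_i-\sigma_id_i)| .
\end{equation}

\section{The threshold}
\begin{lemma}\label{lem:onegap}
If $\lambda\le0$, every gap satisfies $c\alpha<\beta$. If $\lambda>0$, then for all real $\chi$,
\[
 c\alpha\,|\cos(\chi\pm d)|\le\beta\sqrt{1+\tfrac\lambda2\sin^2\chi}.
\]
\end{lemma}

\begin{proof}
For $v>0$ we have $(1+2v)^2<(1+\frac32v)^2(1+v)$. So \eqref{eq:dalpha} gives
\[
 c\,\frac{d\alpha}{d\beta}<\frac{1+\frac32c^2u}{1+u}=1+\frac\lambda2\cdot\frac u{1+u},
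\]
which proves the first claim.

Let $\lambda>0$. The mean of $u$ over $[0,\beta]$ is $\bar u=\tau^2(t/\beta-1)$, and Jensen's inequality gives $c\alpha/\beta\le(1+\frac32c^2\bar u)/(1+\bar u)$. For $0\le t\le1$ we have $\arctan t\ge t(6+t^2)/(6+3t^2)$, since the derivative of the difference has the sign of $2t^4-t^6$. Hence $\bar u\le\frac13u/(1+t^2/6)$. For $\frac23\le v\le c^2$ we have $vu\le s^2t^2\le t^2/3$. Thus $\bar u\le\frac13u/(1+vu/2)$, or equivalently
\[
 \frac{\frac32\bar u}{1+\frac32v\bar u}\le\frac{u/2}{1+vu}.
\]
Integrating over $v\in[\frac23,c^2]$ and using $\tan^2d=c^2u$, we obtain
\[
 \Bigl(\frac{c\alpha}\beta\Bigr)^2\le\frac{1+c^2u}{1+\frac23u}=\Bigl(\cos^2d+\frac{\sin^2d}{1+\lambda/2}\Bigr)^{-1}.
\]
The claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm:threshold}
If $\Delta_0\le\Delta<\pi$, every reduced body of thickness $\Delta$ has area at most $D$, with equality only for the disk. If $0<\Delta<\Delta_0$, then \eqref{eq:main} holds, and the ratio of $M(\Delta)-D$ to the upper bound in \eqref{eq:main} tends to $1$ as $\Delta\uparrow\Delta_0$.
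\end{theorem}

\begin{proof}
\emph{(i)} For $\Delta\ge\pi/2$ a reduced body has constant width $\Delta$ \cite{LMreduced}, and hence diameter $\Delta$ \cite{LMconstant}. Among closed sets of diameter $\Delta<\pi$ the disk uniquely maximizes area \cite{BS}.

\emph{(ii)} Let $\Delta_0\le\Delta<\pi/2$, so that $\lambda\le0$. By \eqref{eq:J} and Lemma~\ref{lem:onegap} we have $\Theta\ge\pi$, so $\area(R)\le D$ by \eqref{eq:area}. In the case of equality there are no gaps and $|\cos\chi|\equiv1$. Then $r=0$, the midpoint $m$ is fixed, and $R$ is a disk.

\emph{(iii)} Let $\lambda>0$. Put
\[
 \chi_0=\min\{\max|\chi|,\pi/2\},\qquad w=\sin\chi_0,\qquad V=\sqrt{1+\lambda w^2/2}.
\]
Over a period starting at a zero of $\chi$, the function $|\chi|$ rises to $\chi_0$ and returns to $0$. It varies only on $Z$, at speed at most $\tau$. So \eqref{eq:J} and Lemma~\ref{lem:onegap} give
\[
 \pi\le V\Theta-\int_Z(V-|\cos\chi|)\,dx\le V\Theta-\frac2\tau(V\chi_0-w),
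\]
that is,
\[
 \pi-\Theta\le\Bigl(1-\frac1V\Bigr)\Bigl(\pi-\frac{2w}\tau\Bigr)-\frac2\tau(\chi_0-w).
\]
If $2w/\tau>\pi$, the right side is negative. Otherwise we use $1-1/V\le\lambda w^2/4$ and $\chi_0-w\ge w^3/6$ to get
\[
 \pi-\Theta\le\frac{\pi\lambda}4w^2-\frac{3\lambda+2}{6\tau}w^3\le\frac{\pi^3\tau^2\lambda^3}{12(3\lambda+2)^2}.
\]
Multiplying by $2c$ gives the upper bound in \eqref{eq:main}.

\emph{(iv)} For fixed $\lambda>0$, the excess \eqref{eq:asymptotic} is positive when $N$ is large, so $M(\Delta)>D$ by Lemma~\ref{lem:reduced}. As $\lambda\downarrow0$, the choice $N=\lceil3c^4/(2\lambda)\rceil$ gives the excess $(1+o(1))\pi^3s^2\lambda^3/(81c^7)$. Since $c^2\to2/3$, its ratio to the upper bound tends to $1$.
\end{proof}

\section{The largest thin body}\label{sec:thin}
In this section $\Delta$ is small and $R$ is reduced, of thickness $\Delta$, with $\area(R)\ge\area(R_2)$. We write $o(1)$ for a quantity tending to $0$ with $\Delta$, uniformly in $R$, and $o(w)$ for $o(1)\cdot w$. By \eqref{eq:area}, the normalized excess is
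\[
 X:=\frac{\area(R)-D}{c\tau^2}=\sum_iG(\alpha_i)-E,\qquad
 G(\alpha)=\frac{4(\alpha-\beta/c)}{\tau^2},\qquad E=\frac{2(L-\pi)}{\tau^2}.
\]
By \eqref{eq:dalpha}, $G$ extends smoothly to $\tau=0$, and $G(\alpha)=2(\tan\alpha-\alpha)+o(\alpha)$. Applying \eqref{eq:areaN} to $R_2$ gives
\[
 X\ge2\Bigl(\frac1{\sqrt3}-\frac\pi6\Bigr)-o(1)>0.1075 .
\]
In particular $\Theta\le\pi\le L$, and so $L=\pi+O(\tau^2)$.

Order the gaps in a period so that $\alpha_1\ge\alpha_2\ge\cdots$, padding with zeros if necessary. The following consequence of \eqref{eq:J} is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:two}
For small $\Delta$ we have $\sum\alpha_i<1.249$, $\alpha_2>0.35$, and $\alpha_3<0.3$. Consequently $G(\alpha_i)\le0.0623\,\alpha_i$ for $i\ge3$.
\end{lemma}

A shift by $L$ changes the type of each gap. Reflecting $R$ changes the types and reverses the order of the gaps. We may therefore assume that $[0,L]$ consists, in this order, of an interval $P$, the gap $\alpha_2$ with type $+$, an interval $Q$, and the gap $\alpha_1$ with type $-$. The intervals $P$ and $Q$ may be degenerate.

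\smallskip
\noindent\emph{Coordinates.} Put $n=e(0)$, and define $\theta,y,z$ on $(0,L)$ by
\[
 \cos\theta=n\cdot e,\qquad y\sin\theta=-\frac{n\cdot m}\tau,\qquad z=\frac{n\cdot b}s=\cos\theta-y\sin\theta .
\]
We have $|m'|\le\tau$, $e'=f+O(\tau)$, and $f'=-e+O(\tau)$. Also $n\cdot m$ and $n\cdot f$ vanish at $0$ and $L$. Integrating from the nearer end, with $x^*=\min\{x,L-x\}$, gives $|n\cdot m|\le\tau x^*$ and $n\cdot f=-\sin x^*+O(\tau x^*)$. So $n\cdot f<0$, and $y$ is uniformly bounded.

In a gap of type $\sigma$ we have $e'=\cos d\;f+\sigma\sin d\;m$ and $m'=-\sigma\sin d\;e$. Setting $\sigma=0$ on $Z$, we obtain
\[
 \theta'=\cos(\sigma d-\arcsin\tau y)=1-O(\tau^2).
\]
Thus $\theta$ increases from $0$ to $\pi$, and $E$ is the total mass of $dE=2\tau^{-2}(dx-d\theta)\ge0$. On $Z$ we have $z'=(1+r)\,n\cdot f\le0$. In a gap, with $v=\sigma\tan\alpha$,
\begin{equation}\label{eq:ongap}
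 \frac{dE}{d\theta}=(v-y)^2+o(1),\qquad \frac{dz}{d\theta}=-\sin\theta-v\cos\theta+o(1).
\end{equation}
For $x\in Z$, the points $a,b$ lie in the lune of the chord at $0$, so $|n\cdot a|,|n\cdot b|\le s$. Hence
\begin{equation}\label{eq:ybound}
 |y|\le\tan(\theta/2)\qquad\text{on }Z .
\end{equation}

\smallskip
\noindent\emph{A potential.} Let $\theta^*=\arccos z$ and
\[
 \Phi(\theta,z)=\int_\theta^{\theta^*}\frac2{\tau^2}\biggl[\Bigl(1-\tau^2\frac{(\cos\varphi-z)^2}{\sin^2\varphi}\Bigr)^{-1/2}-1\biggr]d\varphi .
\]
This is the signed contribution to $E$ of rotating the chord about $b$ until $y=0$. We have $\Phi(\pi-\theta,-z)=-\Phi(\theta,z)$ and $\Phi_z\le0$. On $Z$, therefore, $dE+d\Phi=\Phi_z\,dz\ge0$.

On compact subsets of $(0,\pi)\times(-1,1)$, the function $\Phi$ extends smoothly to $\tau=0$. There, with $\delta=\theta^*-\theta$ and $\nu=1-\cos\delta$,
\begin{equation}\label{eq:Phi}
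 \Phi_\theta=-y^2,\qquad \Phi_z=-\frac{2\nu}{\sin\theta},\qquad y=\sin\delta+\nu\cot\theta,\qquad 2\nu\sin\theta^*\le y^2\sin\theta .
\end{equation}
The inequality holds because $y^2\sin^2\theta=2\nu\sin^2\frac{\theta+\theta^*}2\ge2\nu\sin\theta\sin\theta^*$. For every $v$ we also have
\begin{equation}\label{eq:square}
 (v-y)^2-y^2+2\nu(1+v\cot\theta)=(v-\sin\delta)^2+\nu^2 .
\end{equation}
By \eqref{eq:ongap}--\eqref{eq:square}, $dE+d\Phi\ge-o(1)\,d\theta$ in gaps, as long as $(\theta,z)$ stays in a fixed compact set.

A gap of type $+$ starting at $x=0$ contributes nothing to $E$ and ends at $(\theta,z)=(2\alpha,\zeta(\alpha))$. By \eqref{eq:zeta}, $\zeta(\alpha)=2\cos2\alpha-1+o(1)$. Define
\[
 g(z)=G(\alpha)-\Phi(2\alpha,z)\qquad\text{for }z=\zeta(\alpha).
\]
This function is smooth in $(\tau,z)$ for $|z|\le0.6$ and small $\tau\ge0$. Put $z_i=\zeta(\alpha_i)$, so that $z_1\le z_2<0.5299$. By symmetry, the last gap in $[0,L]$ starts at $(\pi-2\alpha_1,-z_1)$ and contributes nothing to $E$. For $R_2$, the interval $P$ is a point and $z\equiv0$ on $Q$, so its normalized excess is exactly $2g(0)$. Our hypothesis on $R$ thus reads
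\begin{equation}\label{eq:hyp}
 X\ge2g(0).
\end{equation}
The next lemma is also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:g}
Let $\mu=0.055$ and let $\Delta$ be small. If $z_1\le z_2\le0.53$ and $z_1+z_2\ge0$, then
\[
 g(z_1)+g(z_2)\le2g(0)-\mu(z_1+z_2),
\]
with equality only if $z_1=z_2=0$.
\end{lemma}

Since $g$ is uniformly Lipschitz, the weaker hypothesis $z_1+z_2\ge-\varepsilon$, for small $\varepsilon$, gives the same inequality up to an error $O(\varepsilon)$.

\begin{theorem}\label{thm:thin}
There is $\Delta_1>0$ such that, for $0<\Delta<\Delta_1$, the body $R_2$ is the unique reduced body of thickness $\Delta$ with the greatest area, up to congruence. In particular, \eqref{eq:exact} holds.
\end{theorem}

\begin{proof}
\emph{(i) Sliding the second gap.} Write $\gamma=\alpha_2$ and $T=\tan\gamma$. Let this gap start at $\theta=\ell$, $y=y_0$, where $y_0=0$ if $\ell=0$. Then $\ell\le\pi-2\alpha_1-2\gamma+o(1)<1.75$.

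For $0\le\vartheta\le\ell$, consider a copy of the gap that starts at $\theta=\vartheta$, $y=y_0$. Let $\bar\theta,\bar y,\bar z$ be its final coordinates, and let $F(\vartheta)$ be its contribution to $E$ plus $\Phi(\bar\theta,\bar z)$. Thus $\bar z(0)=z_2$ and $F(0)=\Phi(2\gamma,z_2)$. After arclength $x$ along the copy,
\[
 \cos\theta=\cos\vartheta\cos x-\sin\vartheta\sin x\cos(d-\arcsin\tau y_0).
\]
Hence $\bar z$ is smooth in $(\vartheta,y_0,\gamma,\tau)$ up to $\tau=0$, and so is $F$ as long as $|\bar z|$ stays away from $1$. Their increments over $[0,\ell]$ may then be computed at $\tau=0$, with error $o(\ell)$.

Put $\omega=T-y_0$ and $\eta=y_0+2T\cos2\gamma$. At $\tau=0$, integration of \eqref{eq:ongap} gives
\begin{gather}
 \bar\theta=\vartheta+2\gamma,\qquad \bar y=T-\omega\frac{\sin\vartheta}{\sin\bar\theta},\qquad
 F=\omega^2\frac{\sin\vartheta\sin2\gamma}{\sin\bar\theta}+\Phi(\bar\theta,\bar z),\notag\\
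 \bar z=\cos\vartheta-y_0\sin\vartheta-2T\sin\bar\theta=(2\cos2\gamma-1)\cos\vartheta-\eta\sin\vartheta .\label{eq:zbar}
\end{gather}
Here $\bar z'=-\sin\bar\theta-T\cos\bar\theta+\omega\cos\vartheta$. Evaluate $\delta$ and $\nu$ at $(\bar\theta,\bar z)$; then $(T-\sin\delta)\sin\bar\theta=\omega\sin\vartheta+\nu\cos\bar\theta$. So \eqref{eq:Phi} and \eqref{eq:square} yield
\begin{equation}\label{eq:Fprime}
 F'=\frac{\omega^2\sin^22\gamma}{\sin^2\bar\theta}+(T-\sin\delta)^2+\nu^2-(T-\bar y)^2-\frac{2\nu\omega\cos\vartheta}{\sin\bar\theta}
 =\frac{(\omega\sin2\gamma-\nu)^2}{\sin^2\bar\theta}.
\end{equation}

\emph{(ii) The interval $Q$.} On $Q$ we have $\sin\theta\ge\sin0.7-o(1)>0.644$, and all gaps have $\alpha_i<0.3$. By \eqref{eq:ongap}, $z$ decreases throughout each of these gaps. The total decrease in one gap is $2\tan\alpha_i\sin\theta_i+o(\alpha_i)\ge1.28\,\alpha_i$, where $\theta_i$ is the value of $\theta$ at one of its ends. Thus $z$ is non-increasing on $Q$, from $\bar z(\ell)$ to $-z_1$. With $A_Q$ the sum of the $\alpha_i$ in $Q$, we get
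\begin{equation}\label{eq:budget}
 z_1+z_2\ge\bar z(0)-\bar z(\ell)+1.28A_Q .
\end{equation}

At $\tau=0$, the first expression in \eqref{eq:zbar} and the bound \eqref{eq:ybound} give
\[
 \bar z(0)-\bar z(\ell)\ge2T\bigl(\sin(\ell+2\gamma)-\sin2\gamma\bigr).
\]
The right side is at least $-o(1)$, because $\ell\le\pi-4\gamma+o(1)$. Hence $2z_2\ge z_1+z_2\ge-o(1)$, and so $\gamma\le\pi/6+o(1)$. The right side can now be negative only if $\ell>1$, so in fact
\begin{equation}\label{eq:nonneg}
 \bar z(0)-\bar z(\ell)\ge-o(\ell),\qquad z_1+z_2\ge-o(\ell).
\end{equation}
It follows that $|z|<0.53$ on $Q$. As the expression \eqref{eq:zbar} is a sinusoid, it also follows that
\begin{equation}\label{eq:zrange}
 |\bar z(\vartheta)|\le\frac{0.53}{\cos(\ell/2)}<0.83\qquad(0\le\vartheta\le\ell).
\end{equation}
This justifies the use of $\Phi$, both on $Q$ and in step (i).

Integrate $dE+d\Phi$ over $Q$, and discard the contribution of $P$ to $E$. This gives $E\ge F(\ell)+\Phi(2\alpha_1,z_1)-o(A_Q)$, that is,
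\begin{equation}\label{eq:master}
 X\le g(z_1)+g(z_2)-\bigl(F(\ell)-F(0)\bigr)+\sum_{i\ge3}G(\alpha_i)+o(A_Q).
\end{equation}

\emph{(iii) A first estimate.} Put $S=\alpha_1+\alpha_2>0.7$. By \eqref{eq:hyp}, \eqref{eq:Fprime}, \eqref{eq:master}, and Lemmas~\ref{lem:two} and~\ref{lem:g},
\[
 \mu(z_1+z_2)\le0.0623\,(1.249-S)+o(1).
\]
If $S\le0.9$, then since $\alpha_2>0.35$ the left side is at least $2\mu(\cos0.7+\cos(2S-0.7)-1)-o(1)$. This lower bound is concave in $S$. It exceeds the right side at $S=0.7$ (where $0.058>0.035$) and at $S=0.9$ (where $0.024>0.022$), a contradiction. Hence
\[
 S>0.9,\qquad \ell<1.35,\qquad \sum_{i\ge3}G(\alpha_i)<0.0218 .
\]
With $\ell_0=\min\{\ell,0.65\}$, the gaps in $P$ therefore satisfy
\begin{equation}\label{eq:Pgain}
 \sum_PG(\alpha_i)\le\min\{0.0312\,\ell,\ 0.0218\}\le0.034\,\ell_0 .
\end{equation}

\emph{(iv) The interval $P$.} Write $w_+=\max\{w,0\}$. The second expression in \eqref{eq:zbar}, together with \eqref{eq:nonneg}, gives
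\[
 \bar z(0)-\bar z(\ell)\ge\eta_+\sin\ell-o(\ell)\ge0.93\,\eta_+\ell_0-o(\ell).
\]
Suppose that $\eta<0.78$, let $\vartheta\le\ell_0$, and work at $\tau=0$. The function $2T\cos2\gamma=2\sin2\gamma-2\tan\gamma$ is concave and exceeds $0.558$ at both ends of our range of $\gamma$, and $T>0.365$. Hence $0<\omega\le T+\tan0.675\le3.2T$. Also $\sin\vartheta/\sin\bar\theta\le\sin0.65/\sin1.35<0.625$, so $|\bar y|\le T$. By \eqref{eq:zrange} we have $|\bar z|<0.68$, and so \eqref{eq:Phi} gives $\nu\le0.69\,T^2$. Consequently
\[
 \frac{\omega\sin2\gamma-\nu}{\sin2\gamma}\ge T(0.655-0.345\,T^2)+2T\cos2\gamma-\eta\ge0.222+0.558-\eta .
\]
Since $\sin^22\gamma>0.41$, we conclude from \eqref{eq:Fprime} that, for every value of $\eta$,
\begin{equation}\label{eq:Ploss}
\begin{aligned}
 F(\ell)-F(0)+\mu\bigl(\bar z(0)-\bar z(\ell)\bigr)
 &\ge\ell_0\bigl(0.41\,(0.78-\eta)_+^2+0.051\,\eta_+\bigr)-o(\ell)\\
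 &\ge0.038\,\ell_0-o(\ell).
\end{aligned}
\end{equation}

\emph{(v) Conclusion.} Insert Lemma~\ref{lem:g}, \eqref{eq:budget}, \eqref{eq:Pgain}, and \eqref{eq:Ploss} into \eqref{eq:master}. Since $1.28\mu-0.0623>0.008$ and $\ell\le3\ell_0$, we obtain
\[
 X\le2g(0)-(0.004-o(1))\,\ell_0-(0.008-o(1))\,A_Q .
\]
For small $\Delta$, \eqref{eq:hyp} forces $\ell=A_Q=0$. All error terms then vanish, so $z_1+z_2\ge0$ and $2g(0)\le g(z_1)+g(z_2)$. By Lemma~\ref{lem:g}, $z_1=z_2=0$. Thus $z\equiv0$ on $Q$, so $r=-1$ and $b$ is constant there. The chords of $R$ therefore perform two consecutive gaps of the same type, with the parameter of $R_2$, followed by a rotation about $b$. Hence $R$ is congruent to $R_2$.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:threshold} decides for every thickness whether the disk is extremal. Together with Theorem~\ref{thm:thin}, it gives $M(\Delta)$ and all maximizers for $\Delta<\Delta_1$ and for $\Delta\ge\Delta_0$. We have not made $\Delta_1$ explicit, and between $\Delta_1$ and $\Delta_0$ we have only the bounds \eqref{eq:main} and \eqref{eq:areaN}.

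The extremal shape must change in that range. Each fixed $R_N$ is strictly smaller than the disk at $\Delta_0$, and hence also just below it. Does a maximizer there always consist of a polygonal line and a single circular arc? And what is the largest admissible value of $\Delta_1$?

\appendix
\section{The numerical inequalities}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $Y=\max|\chi|/\tau$. Over a period, $|\chi|/\tau$ rises from $0$ to $Y$ and returns, at speed at most $1$ and only on $Z$. So $|Z|\ge2Y$ and $\int_Z(\chi/\tau)^2\ge\frac23Y^3$. Also $d/\tau=\tan\alpha+o(1)$, and all $\alpha_i<0.8$. Expanding the cosines in \eqref{eq:J} gives
\[
 0.1075<X\le\sum_i\Lambda(\alpha_i)-\tfrac23Y^3+o(1),\qquad \sum_i\alpha_i+Y\le\frac\pi2+o(1),
\]
where, with $T=\tan\alpha$,
\[
 \Lambda(\alpha)=2(T-\alpha)-2\alpha(T-Y)_+^2 .
\]
Each comparison below has a fixed positive margin, so we omit the terms $o(1)$.

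\smallskip
\noindent\emph{The sum.} Since $T/\alpha-1\le T^2/3$, we have $\Lambda(\alpha)\le\alpha\bigl(\frac23T^2-2(T-Y)_+^2\bigr)\le\alpha Y^2$. Hence $X\le\frac\pi2Y^2-\frac53Y^3$, which is less than $0.1073$ for $Y\le0.322$. So $Y>0.322$ and $\sum\alpha_i<1.249$.

\smallskip
\noindent\emph{The third gap.} For $T\le Y$ we have $\Lambda'=2T^2\le2Y^2$. For $T>Y$, the inequality $\alpha(1+T^2)\ge T$ gives $\Lambda'\le2Y^2-4(T-Y)^2$. If $\alpha_3\ge0.3$, it follows that
\[
 X\le6(\tan0.3-0.3)+2Y^2\Bigl(\frac\pi2-Y-0.9\Bigr)-\frac23Y^3
 \le0.0561+\frac{(\pi-1.8)^3}{48}<0.1065,
\]
a contradiction. The bound on $G(\alpha_i)$ follows from $2(\tan0.3-0.3)/0.3<0.06225$.

\smallskip
\noindent\emph{The second gap.} The tangent line at $Y=5\alpha/6$ gives $\frac23Y^3\ge BY-\frac43(5\alpha/6)^3$, where $B=25\alpha^2/18$. Moreover $2\alpha(T-Y)_+^2+BY\ge BT-B^2/(8\alpha)$. Therefore
\[
 \Lambda(\alpha)-\tfrac23Y^3\le\bigl(2-\tfrac{25}{18}\alpha^2\bigr)(T-\alpha)-0.376\,\alpha^3 .
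\]
The partial fraction expansion of the tangent gives $T-\alpha\le\frac13\alpha^3/(1-4\alpha^2/\pi^2)$. With $w=\alpha^2$, we obtain
\[
 \Lambda(\alpha)-\tfrac23Y^3\le\alpha\,\frac{w(0.2907-0.31w)}{1-0.406w}\le0.086\,\alpha ;
\]
the last step holds because $0.31w^2-0.325616w+0.086$ has negative discriminant. We apply this to $\alpha_1$. For $\alpha\le0.35$ we also have $\Lambda(\alpha)\le2(T-\alpha)\le0.086\,\alpha$, since $\tan0.35<0.36503$. So $\alpha_2\le0.35$ would give $X\le0.086\cdot1.249<0.10742$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
It suffices to show, for small $\Delta$, that $g'<-\mu$ on $[0,0.53]$ and that $g(z)+g(-z)<2g(0)$ on $(0,0.53]$. Indeed, the first statement settles the case $z_1\ge0$. For $z_1<0$ it gives $g(z_2)\le g(-z_1)-\mu(z_1+z_2)$, and the second statement finishes the proof.

\smallskip
\noindent\emph{The slope.} At $\tau=0$ we have $z=2\cos2\alpha-1$, and \eqref{eq:Phi} gives
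\begin{equation}\label{eq:gprime}
 g'(z)=\frac{2\nu-\tan^2\alpha}{\sin2\alpha}=\frac{2\sqrt{1-z}\,(z^2+5z+5)}{(3+z)^{3/2}}-2\sqrt{1-z^2}.
\end{equation}
Since $(1+z)(3+z)^3-(z^2+5z+5)^2=z^2+4z+2$, for $z\ge0$ we get
\[
 -g'(z)\ge\sqrt{\frac{1-z}{1+z}}\cdot\frac{z^2+4z+2}{(3+z)^3}.
\]
The logarithmic derivatives of the two factors are at most $-1$ and $1$, respectively. So the product is non-increasing, and it exceeds $0.0554$ at $z=0.53$. By continuity, $g'<-\mu$ on $[0,0.53]$ for small $\tau$.

\smallskip
\noindent\emph{The second derivative at $0$.} Let $\tau>0$, and regard $k=\cos2\beta$ as a function of $z$ through \eqref{eq:zeta}. During the rotation about $b$ that defines $\Phi(2\alpha,z)$, the quantity $n\cdot q$ moves from $-ck$ to $-cz$. The component of $n$ orthogonal to $b$ has length $\sqrt{1-s^2z^2}$, and $e$ moves at $c$ times the angular speed. Hence
\[
 \frac{\tau^2}2g(z)=\arccos z+c\arcsin\frac{cz}{\sqrt{1-s^2z^2}}-\frac{\Psi(z)}c,\qquad
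 \Psi(z)=\arccos k+c^2\arcsin\frac{ck}{\sqrt{1-s^2z^2}}.
\]
The first two terms are odd up to a constant. At $z=0$, equation \eqref{eq:zeta} gives
\[
 c^2=\frac{1-k}{2k^2},\qquad k'=\frac{1-k^2}{2-k},\qquad k''=-\frac{2(2k-1)(1-k^2)}{k(2-k)^3},
\]
and therefore
\begin{align*}
 \frac{\Psi''(0)}{\tan\beta}
 &=\Bigl(2c^4-\frac k{(1-k)^2}\Bigr)\frac{(k')^2}{1+k}+\Bigl(\frac{c^2}k-\frac1{1-k}\Bigr)k''+c^2s^2\\
 &=\frac{(2k-1)^2(1+k)(2+2k-k^2+k^3)}{4k^3(2-k)^3}\ge0 .
\end{align*}
Thus $g''(0)\le0$.

\smallskip
\noindent\emph{The even part.} By Taylor's formula,
\[
 g(z)+g(-z)-2g(0)=g''(0)z^2+z^4\rho(\tau,z),
\]
with $\rho$ continuous up to $\tau=0$. Put $\Pi(z)=(1-z)(3-z)^3(z^2+5z+5)^2$. At $\tau=0$, \eqref{eq:gprime} gives
\[
 g'(z)-g'(-z)=\frac{2\bigl(\sqrt{\Pi(z)}-\sqrt{\Pi(-z)}\bigr)}{(9-z^2)^{3/2}},\qquad \Pi(z)-\Pi(-z)=-140z^3+12z^5 .
\]
Hence $\rho(0,z)<0$ on the closed interval $[0,0.53]$. The same then holds for small $\tau$, which together with $g''(0)\le0$ proves the second statement.
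\end{proof}

\end{document}
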